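# Finite solutions of overdetermined systems and the Leary–Vankov conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a finite group attached to a bounded part of a special cube complex can be spread periodically over the whole complex. This yields

- solutions in finite (or hyperlinear) overgroups for all systems of equations over finite (or hyperlinear) groups whose content is an aspherical presentation of a virtually compact special group, which answers two questions of Nitsche and Thom for such systems;
- proofs of the conjectures of Leary and Vankov on generalised Bestvina–Brady groups.

## 0. Introduction

Consider a system of equations $w_1=\dots=w_m=1$ over a group $G$. The words $w_j$ lie in $G*F$, where $F$ is the free group on the unknowns. Erasing the coefficients turns $w_j$ into its *content* $\varepsilon(w_j)\in F$. The system is *nonsingular* if the rows of exponent sums of its unknowns are linearly independent. Nonsingular systems can be solved in overgroups resembling $G$.

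**Gerstenhaber–Rothaus–Pestov theorem** [GR62], [P08] (see [NT22], Theorem 1.2 and Lemma 2.1). *A finite nonsingular system over a finite group has a solution in a finite overgroup. The same holds with both groups hyperlinear instead of finite.*

Much more is known if any overgroup will do.

**Nitsche–Thom theorem** [NT22]. *If the standard complex of the presentation $\langle x_1,\dots,x_n\mid\varepsilon(w_1),\dots,\varepsilon(w_m)\rangle$ has a covering with trivial second homology, and $G$ is hyperlinear, then the system has a solution in some overgroup of $G$.*

The proof unfolds the system along the covering, where it becomes nonsingular, and assembles a solution in a wreath product. The use of wreath products goes back to Levin [Le62]. Klyachko and Mikheenko [KM23] developed this method into a Freiheitssatz that treats finite and locally indicable groups together. By the recent preprint [O26], which we do not use, the assumption on $G$ can be dropped.

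The covering is usually infinite, so control over the overgroup is lost. Nitsche and Thom ask when the overgroup can be chosen finite, and when it can be chosen hyperlinear ([NT22], Section 3). They give a system with aspherical content that has no solution in a finite overgroup. They expect finite solutions to exist whenever the group presented by the contents is residually finite. For one equation in two unknowns with content outside $[F,[F,F]]$, finite solutions were found by Klyachko and Thom [KT17].

The following special case of our main theorem allows arbitrarily many more equations than unknowns.

**Theorem on overdetermined systems.** *Suppose that the contents of a finite system of equations over $G$*

- *either form a $C'(1/6)$ presentation in which no relator is a proper power or is conjugate to another relator or its inverse,*
- *or are the commutators $[x_i,x_j]$, one for each edge of a simple triangle-free graph on the set of unknowns.*

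*If $G$ is finite, then the system has a solution in a finite overgroup. If $G$ is hyperlinear, then it has a solution in a hyperlinear overgroup.*

For instance, any nine equations with contents $[x_i,y_j]$, $1\le i,j\le3$, over a finite group can be solved in a finite group. Only the contents are restricted: the equations themselves need not satisfy any small cancellation condition.

The same method settles a problem of a different kind. Generalising the Bestvina–Brady groups and Leary's groups [Lea18], Leary and Vankov [LV23] study groups $G_L^M(S)$. These depend on a finite connected flag complex $L$, a connected regular covering $M\to L$ with deck group $\pi$, and a set $S\subseteq\mathbb Z$. They conjectured the following three statements and proved them in special cases.

**Theorem on generalised Bestvina–Brady groups.**

1. *If $\pi$ is residually finite and $S$ is closed in the profinite topology of $\mathbb Z$, then $G_L^M(S)$ is residually finite.*
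2. *If $\pi$ is virtually torsion-free and $S$ is periodic, then $G_L^M(S)$ is virtually torsion-free.*
3. *If $\pi$ is finite and $S+n=S$ with $n>0$,, then the extension $G_L^M(S)\rtimes n\mathbb Z$ is virtually compact special.*

Apart from degenerate cases, the hypotheses in 1 and 2 are also necessary [LV23]. The expectation of Nitsche and Thom, on the other hand, is confirmed here only for aspherical presentations of virtually compact special groups. We do not settle it for all residually finite groups.

We follow the unfolding method of [NT22] and [KM23], but place the coefficients at a single vertex of the covering and solve only finitely many of the unfolded equations. The new ingredient is the lemma of Section 3, which makes such a local solution periodic. Section 1 contains the tools, Sections 2 and 4 state and prove the main theorem, and Section 5 deals with the Leary–Vankov conjectures.

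## 1. Special complexes and good groups

Cube complexes are assumed to be nonpositively curved. The word *special* is used as in [HW08], with two-sided hyperplanes. A group is *virtually compact special* if it has a finite-index subgroup isomorphic to the fundamental group of a compact special complex. A subgroup is a *virtual retract* if it is a retract of a finite-index subgroup. Virtual retracts of residually finite groups are closed in the profinite topology.

We need the following results of Haglund and Wise [HW08] on compact connected cube complexes.

**(S1)** If $Y$ is special, then its hyperplanes are two-sided and do not cross themselves, its finite coverings are special, and $\pi_1(Y)$ is residually finite.

**(S2)** If $Y$ is special and $Z\to Y$ is a local isometry, then $\pi_1(Z)$ embeds in $\pi_1(Y)$ as a virtual retract.

**(S3)** (Theorem 9.19.) Suppose that the stabiliser of each hyperplane of the universal covering of $Y$, and the product of the stabilisers of any two crossing hyperplanes, is closed in the profinite topology of $\pi_1(Y)$. Then $Y$ has a finite special covering.

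We also use two standard facts about a CAT(0) cube complex. Every finite subcomplex lies in a finite convex one. If $D$ is convex, an edge has an endpoint in $D$, and the dual hyperplane crosses $D$, then this edge lies in $D$.

In what follows, *good* means either "finite" throughout or "hyperlinear" throughout. For $Q\le\operatorname{Sym}(\Omega)$, we regard the unrestricted wreath product $P\operatorname{Wr}Q=P^\Omega\rtimes Q$ as a group of monomial $\Omega\times\Omega$ matrices with entries in $P$. Cartesian powers of hyperlinear groups are hyperlinear. So is any group having a hyperlinear normal subgroup with amenable quotient [BS22]. Hence $P\operatorname{Wr}Q$ is hyperlinear when $P$ is hyperlinear and $Q$ is amenable.

The next statement says that two homomorphisms defined on a virtual retract become conjugate after multiplication by a homomorphism of the whole group. Its finite case combines classical devices of Hall [Ha59] and Baumslag [Ba63]. Its hyperlinear case is an Eilenberg swindle.

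**Proposition.** *Let $E$ be a virtual retract of $\Gamma$, and let $\alpha_0,\alpha_1\colon E\to P$ be homomorphisms to a good group. Then there are a good group $\tilde P\supseteq P$, a homomorphism $\beta\colon\Gamma\to\tilde P$ whose image centralises $P$, and an element $\tau\in\tilde P$ such that*
$$\tau^{-1}\,\alpha_0(a)\beta(a)\,\tau=\alpha_1(a)\beta(a)\qquad\text{for all }a\in E.$$

**Proof.** Let $\rho\colon\Gamma'\to E$ be a retraction of a finite-index subgroup. Let $T$ be the set of right cosets of $\Gamma'$, and let $t_0=\Gamma'$. Inducing $\alpha_i\rho$ gives monomial representations $\beta_i\colon\Gamma\to P\operatorname{Wr}\operatorname{Sym}(T)$ with the same underlying permutations. For $a\in E$, the matrix $\beta_i(a)$ has the entry $\alpha_i(a)$ in position $(t_0,t_0)$.

*Finite case.* Put $\beta=(\beta_0,\beta_1)$ and $B=\beta(\Gamma)$. The element $\beta(a)$ determines $\alpha_0(a)$ and $\alpha_1(a)$. Therefore $(\alpha_0(a),\beta(a))\mapsto(\alpha_1(a),\beta(a))$ is a well-defined isomorphism between two subgroups of the finite group $P\times B$. In the regular representation, both subgroups act freely with the same number of orbits. So this isomorphism is a conjugation in $\tilde P=\operatorname{Sym}(P\times B)$.

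*Hyperlinear case.* Take $\Omega=\{0\}\sqcup\bigl((\mathbb Z\setminus\{0\})\times T\bigr)$ and embed $P$ at the coordinate $0$. Let $\beta(\gamma)$ be the block-diagonal matrix with blocks

- $\beta_0(\gamma)$ on $\{i\}\times T$ for $i>0$,
- $\beta_1(\gamma)$ on $\{i\}\times T$ for $i<0$,
- $1$ at the coordinate $0$.

Consider the line $\dots,(-1,t_0),\,0,\,(1,t_0),\dots$ in $\Omega$. Off this line, the matrices $\alpha_0(a)\beta(a)$ and $\alpha_1(a)\beta(a)$ coincide. On it, each is diagonal, with entries $\dots,\alpha_1(a),\alpha_1(a),\alpha_0(a),\alpha_0(a),\dots$, and the two sequences differ by a shift of one step. Take for $\tau$ the permutation matrix of this shift.

The set $\Omega\setminus\{0\}$ consists of $2|T|$ rays. Let $Q$ be the group of permutations of $\Omega$ which, outside a finite set, map each ray to a ray by a translation. It is an extension of a locally finite group by a virtually abelian one, hence amenable. All our matrices lie in $\tilde P=P\operatorname{Wr}Q$. ∎

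## 2. Main result

**Main theorem.** *Let $\langle x_1,\dots,x_n\mid v_1,\dots,v_m\rangle$ be a presentation of a virtually compact special group whose standard complex is aspherical. Let $G$ be a finite (respectively, hyperlinear) group, and let $w_1,\dots,w_m\in G*F$ have contents $\varepsilon(w_j)=v_j^{k_j}$ with $k_j\ne0$. Then the system $w_1=\dots=w_m=1$ has a solution in a finite (respectively, hyperlinear) overgroup of $G$.*

The theorem on overdetermined systems follows.

- The small cancellation presentations listed there are aspherical [Hu79]. Their groups are hyperbolic and act properly and cocompactly on CAT(0) cube complexes [W04]. Such groups are virtually compact special [A13].
- For a triangle-free graph, the standard complex is the Salvetti complex of a right-angled Artin group, which is compact, special and aspherical.

Applying the main theorem to all finite quotients of $G$ and taking the Cartesian product, we also see that a residually finite $G$ has a residually finite overgroup containing a solution.

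**Question.** Does the main theorem hold for aspherical presentations of residually finite lattices in two-dimensional Euclidean buildings of irreducible type?

Our proof does not apply to them, since it cuts the complex along hyperplanes.

## 3. Key lemma

A *labelling* of a complex by a group $P$ assigns an element of $P$ to each oriented edge, with mutually inverse elements on opposite edges. The label of a path is the product of the labels of its edges. A labelling is *flat* on a 2-cell if the boundary of the cell has label $1$.

**Lemma.** *Let $Y$ be a compact special cube complex with fundamental group $\Gamma$ and universal covering $C$. Let $D\subseteq C$ be a finite convex subcomplex. Let $\theta$ be a labelling of $D$ by a good group $P$, flat on each square of $D$ that is a face of a cube not contained in $D$.*

*Then every finite-index subgroup of $\Gamma$ contains a finite-index subgroup $\Gamma_1$ with the following property. The labelling $\theta$ extends to a $\Gamma_1$-invariant labelling of $C$ by a good overgroup of $P$ that is flat on all squares not contained in $\Gamma_1D$.*

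**Proof.** Say that an edge *leaves* $D$ if it has an endpoint in $D$ but does not lie in $D$. Inside the given subgroup, choose a finite-index normal subgroup $\Gamma_1$ of $\Gamma$ such that

(a) the $\Gamma_1$-translates of $D$ are pairwise disjoint;

(b) no hyperplane crossing $D$ is $\Gamma_1$-equivalent to a hyperplane dual to an edge leaving $D$.

Residual finiteness gives (a). Condition (b) involves finitely many pairs of hyperplanes $H,H'$, and $H\ne H'$ in each pair by convexity. If $H'=\gamma H$, then $\gamma\notin\operatorname{Stab}H$. This stabiliser is closed in the profinite topology by (S2), so we can arrange that $\gamma\notin\Gamma_1\operatorname{Stab}H$. This gives (b).

By (a), we may regard $D$ as a subcomplex of the special complex $Y'=\Gamma_1\backslash C$. It suffices to extend $\theta$ to a labelling of $Y'$ that is flat on the squares outside $D$.

Choose a maximal tree in $Y'$ containing a maximal tree of $D$. It defines the tautological labelling $\kappa$ of $Y'$ by $\pi_1(Y')=\Gamma_1$. This labelling is flat everywhere. It is trivial on $D$, because $D$ is simply connected.

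Let $H_1,\dots,H_k$ be the hyperplanes of $Y'$ that do not cross $D$. Let $Y_j$ consist of the cubes crossed by none of $H_{j+1},\dots,H_k$. Thus
$$Y_0\subseteq Y_1\subseteq\dots\subseteq Y_k=Y',$$
and each $Y_j$ is locally convex in $Y'$. By (b) and convexity, $D$ is a connected component of $Y_0$. Label all other edges of $Y_0$ by $1$.

Suppose that $\theta$ has been extended to $Y_{j-1}$ and is flat on the squares outside $D$. We keep the name $P$ for the current good group. By (S1), the complex $Y_j$ is obtained from $Y_{j-1}$ by attaching cylinders $Z\times[0,1]$ along their ends, one for each component $Z$ of $H_j\cap Y_j$. We attach them one at a time. For a path $\ell$ in $Z$, write $\ell_0$ and $\ell_1$ for its copies at the two ends. For a vertex $z$ of $Z$, write $e_z$ for the edge $z\times[0,1]$.

Every square at an end of the cylinder is a face of a cube crossed by $H_j$, and such a cube is not contained in $D$. So $\theta$ is flat on this square: by the induction hypothesis if the square is outside $D$, and by the assumption of the lemma if it lies in $D$. Fixing a vertex $z$, we therefore obtain two homomorphisms
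$$\alpha_0,\alpha_1\colon\pi_1(Z,z)\to P,\qquad\alpha_i(\ell)=\theta(\ell_i).$$

The map $Z\times\{0\}\to Y'$ is a local isometry. By (S2), the map $\ell\mapsto\kappa(\ell_0)$ identifies $\pi_1(Z,z)$ with a virtual retract of $\Gamma_1$. The Proposition supplies $\tilde P$, $\beta\colon\Gamma_1\to\tilde P$ and $\tau$.

On every edge $e$ labelled so far, replace $\theta(e)$ with
$$\theta'(e)=\theta(e)\,\beta(\kappa(e)).$$
The image of $\beta$ centralises $P$, so flat squares remain flat. The labels on $D$ do not change.

Put $\theta'(e_z)=\tau\,\beta(\kappa(e_z))$. For a loop $\ell$ at $z$, flatness of $\kappa$ gives $\kappa(\ell_0)\kappa(e_z)=\kappa(e_z)\kappa(\ell_1)$. Hence
$$\theta'(\ell_0)\,\theta'(e_z)
=\alpha_0(\ell)\,\beta(\kappa(\ell_0))\,\tau\,\beta(\kappa(e_z))
=\tau\,\alpha_1(\ell)\,\beta\bigl(\kappa(e_z)\kappa(\ell_1)\bigr)
=\theta'(e_z)\,\theta'(\ell_1).$$
Consequently, for a path $q$ in $Z$ from $z$ to a vertex $z'$, the element
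$$\theta'(e_{z'})=\theta'(q_0)^{-1}\,\theta'(e_z)\,\theta'(q_1)$$
does not depend on $q$. With these labels on the new edges, all new squares are flat. After finitely many steps, the whole of $Y'$ is labelled. ∎

## 4. Proof of the main theorem

Let $\Gamma$ be the group given by the presentation, and let $X$ be the universal covering of its standard complex. The vertices of $X$ are the elements of $\Gamma$. Its edges $(\gamma,x_i)$ go from $\gamma$ to $\gamma x_i$. Its 2-cells are pairs $c=(\gamma,j)$, and the boundary $\partial c$ reads $v_j$ from $\gamma$.

**Unfolding.** We treat the edges of $X$ as new unknowns. For a cell $c=(\gamma,j)$, read $w_j$ starting at $\gamma$:

- at a letter $x_i^{\pm1}$, move along the corresponding edge and write this edge down;
- at a coefficient, stay in place, and write the coefficient down only if the current vertex is $1$.

Denote the resulting word by $w_c$, and call the traversed path the *route* of $c$. Say that $c$ is *marked* if its route visits the vertex $1$. There are finitely many marked cells. For an unmarked cell, $w_c$ is freely equal to $(\partial c)^{k_j}$.

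To a marked cell we assign the equation $w_c=1$, and to an unmarked cell the equation $\partial c=1$. The rows of exponent sums of these equations are nonzero multiples of the cellular boundaries of the 2-cells. They are linearly independent, because $H_2(X)=0$. So every finite set of these equations is solved by a labelling of $X$ by a good overgroup of $G$.

**Choosing the finite set.** Let $\Gamma_0=\pi_1(Y)$ be a finite-index subgroup of $\Gamma$, with $Y$ compact and special. Let $C$ be the universal covering of $Y$. The group $\Gamma_0$ acts freely, with finitely many orbits, on the cells of both $X$ and $C$. Make the following choices $\Gamma_0$-equivariantly:

- maps $\varphi\colon X^{(1)}\to C^{(1)}$ and $\psi\colon C^{(1)}\to X^{(1)}$ sending vertices to vertices and edges to edge-paths;
- for each vertex $x$ of $X$, a path $h_x$ from $x$ to $\psi\varphi(x)$;
- a *filling* of each of the loops $\varphi(\partial c)$, $\psi(\partial s)$ and $\ell_e=e\,h_y\,(\psi\varphi(e))^{-1}h_x^{-1}$. Here $c$ is a 2-cell of $X$, $s$ is a square of $C$, and $e$ is a positively oriented edge of $X$ from $x$ to $y$.

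A filling is a finite set of 2-cells whose union with the 1-skeleton makes the loop null-homotopic. Each 2-cell belongs to finitely many fillings. Hence the following sets are finite:

- the set $\mathcal E$ of edges $e$ such that the filling of $\ell_e$ contains a marked cell;
- the set $\Sigma$ of squares $s$ such that the filling of $\psi(\partial s)$ contains a marked cell;
- the set $\mathcal M$ of cells $c$ such that $c$ is marked, or $\partial c$ contains an edge of $\mathcal E$, or the filling of $\varphi(\partial c)$ meets $\Sigma$.

Let $X_1$ be a finite subgraph of $X$ containing the vertex $1$, the set $\mathcal E$, and the boundaries and routes of all cells in $\mathcal M$. Let $D\subseteq C$ be a finite convex subcomplex containing $\varphi(X_1)$ and every cube that contains a square of $\Sigma$.

Choose a labelling $\theta$ of $X$ by a good group $P\supseteq G$ that satisfies the equations of

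- the cells in $\mathcal M$,
- the cells in the fillings of $\ell_e$ for all edges $e$ of $X_1$,
- the cells in the fillings of $\psi(\partial s)$ for all squares $s$ of $D$.

**Making the solution periodic.** The labelling $\theta\psi$ of $D$ is flat on all squares outside $\Sigma$, so the Lemma applies to it. We obtain a finite-index subgroup $\Gamma_1\le\Gamma_0$ and a $\Gamma_1$-invariant labelling $\xi$ of $C$ by a good group $\tilde P\supseteq P$. This labelling equals $\theta\psi$ on $D$ and is flat outside $\Gamma_1\Sigma$. Since $\Gamma_0$ is residually finite, we may also require the $\Gamma_1$-translates of $X_1$ to be pairwise disjoint.

For the vertices and positive edges of $X_1$, put $u(x)=\theta(h_x)$ and $\delta(e)=\theta(\ell_e)$. Extend these functions $\Gamma_1$-invariantly, with value $1$ outside $\Gamma_1X_1$. Then $\delta(e)=1$ unless $e\in\Gamma_1\mathcal E$. For a positive edge $e$ from $x$ to $y$, define
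$$\eta(e)=\delta(e)\,u(x)\,\xi(\varphi(e))\,u(y)^{-1}.$$
This is a $\Gamma_1$-invariant labelling of $X$ with two properties.

- It equals $\theta$ on $X_1$. Indeed, there $\xi(\varphi(e))=\theta(\psi\varphi(e))$, and the claim follows from the definition of $\ell_e$.
- It is flat on each cell $c\notin\Gamma_1\mathcal M$. Indeed, $\delta$ is trivial on $\partial c$, so $\eta(\partial c)$ is conjugate to $\xi(\varphi(\partial c))$. The latter is $1$, because the filling of $\varphi(\partial c)$ avoids $\Gamma_1\Sigma$.

**Folding back.** The set $\Omega=\Gamma_1\backslash\Gamma$ is finite, so $\tilde P\operatorname{Wr}\operatorname{Sym}(\Omega)$ is a good group. Embed $G$ in it at the coordinate $\Gamma_1$. Substitute for $x_i$ the monomial matrix with entries $\eta(\gamma,x_i)$ in positions $(\Gamma_1\gamma,\Gamma_1\gamma x_i)$.

The word $w_j$ becomes a diagonal matrix. Its entry at $\Gamma_1\gamma$ is obtained by following the route of $c=(\gamma,j)$, multiplying the $\eta$-labels, and inserting coefficients at the vertices that belong to $\Gamma_1$.

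If $c\in\Gamma_1\mathcal M$, we may assume that $c\in\mathcal M$. Its route then lies in $X_1$, which meets $\Gamma_1$ only in the vertex $1$. So the entry is the value of $w_c$ under $\theta$, which is $1$.

If $c\notin\Gamma_1\mathcal M$, then its route avoids $\Gamma_1$, since otherwise a $\Gamma_1$-translate of $c$ would be marked. So the entry is $\eta(\partial c)^{k_j}=1$.

Thus our matrices solve the system. ∎

## 5. Branched coverings and the Leary–Vankov conjectures

We recall the geometric description of the groups $G_L^M(S)$ from [Lea18] and [LV23]. We may assume that $L$ is not a point.

Let $A$ be the right-angled Artin group of $L$, and let $C$ be the universal covering of its Salvetti complex. The vertices of $C$ are the elements of $A$. The *height* $h\colon A\to\mathbb Z$ sends every generator to $1$. The link of each vertex is the spherical double of $L$. It is connected and retracts onto $L$, which gives an $A$-invariant family of epimorphisms $\pi_1(\operatorname{lk}v)\to\pi$.

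Call $v$ a *branch vertex* if $h(v)\notin S$. Let $R_v$ be the kernel of the above epimorphism if $v$ is a branch vertex, and the whole of $\pi_1(\operatorname{lk}v)$ otherwise.

For a subgroup $\Lambda\le A$ preserving the set of branch vertices, define $\Delta(\Lambda)$ as follows: remove the vertices from $\Lambda\backslash C$, take the fundamental group, and kill all the subgroups $R_v$. Then
$$G_L^M(S)=\Delta(\ker h),\qquad\text{and}\qquad G_L^M(S)\rtimes n\mathbb Z=\Delta(h^{-1}(n\mathbb Z))\ \text{ if }S+n=S.$$
There is a natural epimorphism $p\colon\Delta(\Lambda)\to\Lambda$. Its kernel is $N=\Delta(\{1\})$, and $p^{-1}(\Lambda')=\Delta(\Lambda')$ for $\Lambda'\le\Lambda$.

**Local groups.** Pass to the cubical subdivision of $C$. The subdivided Salvetti complex is again special. The words "vertex" and "hyperplane" will still refer to the original complex. Let $C^\circ$ be the union of the small cubes containing no vertex. It is a deformation retract of the complement of the vertex set.

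For a finite convex subcomplex $D_0$ of the original complex, let $D$ be the union of all small cubes containing a vertex of $D_0$. This is the intersection of the closed half-spaces containing $D_0$, so it is convex. Let $N(D)$ be the quotient of $\pi_1(D\cap C^\circ)$ by the subgroups $R_v$ with $v\in D_0$.

A hyperplane crossing $D_0$ cuts $D$ into two smaller sets of the same kind. Their intersection is convex and contains no vertices. By induction and van Kampen's theorem,

*$N(D)$ is a free product of copies of $\pi$, one for each branch vertex of $D_0$.*

The group $N$ is the direct limit of the groups $N(D)$. Hence these *vertex groups* embed in $N$, and every nontrivial element of finite order in $N$ is conjugate into one of them.

**Extending homomorphisms.** Suppose that $S$ is closed, as is every periodic set. We claim:

(∗) *For every homomorphism $f$ from $N(D)$ to a finite group $P$, there is a homomorphism $\tilde f$ from a finite-index subgroup of $\Delta(\Lambda)$ containing $N$ to a finite overgroup of $P$, such that $\tilde f$ restricts to $f$ on $N(D)$.*

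Represent $f$ by a flat labelling of $D\cap C^\circ$, and label the remaining edges of $D$ by $1$. A square on which this labelling is not flat contains a vertex of $D_0$. All small cubes containing such a square lie in $D$. So the Lemma applies.

Since $S$ is closed, there is an $r>0$ such that $h(v)+r\mathbb Z$ misses $S$ for each branch vertex $v$ of $D_0$. The Lemma gives a finite-index subgroup $\Gamma_1\le h^{-1}(r\mathbb Z)$ of $A$ and a $\Gamma_1$-invariant labelling by a finite group. This labelling is flat on $C^\circ$. It also kills every $R_v$.

- If $v\notin\Gamma_1D_0$, then the labelling is flat on all squares at $v$, so it kills $\pi_1(\operatorname{lk}v)$.
- If $v=\gamma v_0$ with $\gamma\in\Gamma_1$ and $v_0\in D_0$, then the labelling kills $\gamma R_{v_0}$. This subgroup contains $R_v$ by the choice of $r$.

So the labelling defines a homomorphism on $\Delta(\Lambda\cap\Gamma_1)$, and (∗) follows.

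**Proof of the theorem on generalised Bestvina–Brady groups.**

**1.** We show that $\Delta(\Lambda)$ is residually finite. An element $x$ with $p(x)\ne1$ survives in a finite quotient, because $A$ is residually finite. A nontrivial element $x\in N$ comes from some $N(D)$. This free product is residually finite [Gr57], so $f(x)\ne1$ for some homomorphism $f$ to a finite group. By (∗), $\ker\tilde f$ is a finite-index subgroup that does not contain $x$.

**2.** Let $\Lambda=h^{-1}(n\mathbb Z)$ and $\Delta=\Delta(\Lambda)$. There are finitely many $\Lambda$-orbits of branch vertices. For a representative $v$ of each, apply (∗) to $D_0=\{v\}$ and a homomorphism $f$ from $\pi$ to a finite group with torsion-free kernel. Let $\Delta_0$ be the intersection of the normal cores in $\Delta$ of the resulting kernels. It has finite index.

Since $A$ is torsion-free, an element of finite order in $\Delta_0$ lies in $N$. If it were nontrivial, it would be conjugate into the vertex group of a representative, and hence into the corresponding $\ker f$. This is impossible, so $\Delta_0$ is torsion-free. Therefore $\Delta$ and its subgroup $G_L^M(S)$ are virtually torsion-free.

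**3.** Keep the notation of part 2, and let $\pi$ be finite. Fill in the vertices of the $\Delta$-covering of the punctured complex $\Lambda\backslash C$. We obtain a simply connected cube complex $Z$ and a map $Z\to C$ that is a covering away from the vertices. The links of $Z$ cover flag complexes, so they are flag and $Z$ is CAT(0). The group $\Delta_0$ acts on $Z$ freely and cocompactly. We verify the hypotheses of (S3) for $\Delta_0\backslash Z$.

Let $Z_1,Z_2$ be hyperplanes of $Z$ with images $H_1,H_2$ in $C$. Let $E_i$ be the stabiliser of $Z_i$ in $\Delta_0$, and let $A_i$ be the stabiliser of $H_i$ in $A$. The subgroup $A_i$ is conjugate to a subgroup generated by some of the standard generators, so it is a retract of $A$.

The hyperplane $H_i$ is simply connected and avoids the vertices, so $Z_i\to H_i$ is a homeomorphism. Hence $p$ maps $E_i$ isomorphically onto a finite-index subgroup of $A_i$, which is a virtual retract of $A$.

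Use bars for closures in profinite completions, and extend $p$ to $\widehat\Delta\to\widehat A$. Part 1 lets us regard $\Delta$ as a subgroup of $\widehat\Delta$. Since $p(E_i)$ is a virtual retract, it is closed in $A$, and $p$ is injective on $\overline{E_i}$. Thus
$$e\in\overline{E_i}\ \text{ and }\ p(e)\in A\quad\Longrightarrow\quad e\in E_i.\tag{∗∗}$$
In particular, $E_i$ is closed in $\Delta$.

Now suppose that $Z_1$ and $Z_2$ cross. Then one element conjugates both $A_1$ and $A_2$ to subgroups generated by standard generators. So there is a retraction $\rho\colon A\to A_1$ with $\rho(A_2)=A_1\cap A_2$.

The intersection $H_1\cap H_2$ is also simply connected and avoids the vertices. Each element of $\Lambda\cap A_1\cap A_2$ therefore has a lift preserving a chosen copy of $H_1\cap H_2$ in $Z_1\cap Z_2$. This lift preserves both $Z_1$ and $Z_2$. Hence $p(E_1\cap E_2)$ has finite index in $A_1\cap A_2$.

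Let $x\in\Delta$ lie in the closure of $E_1E_2$. Write $x=e_1e_2$ with $e_i\in\overline{E_i}$. Put $c=\rho(p(e_2))\in\overline{A_1\cap A_2}$. Then
$$p(e_1)\,c=\rho(p(x))\in A.$$
By the finite-index statement, $c=p(e_0)c'$ for some $e_0\in\overline{E_1\cap E_2}$ and $c'\in A_1\cap A_2$. So $p(e_1e_0)\in A$, and then also $p(e_0^{-1}e_2)=p(e_1e_0)^{-1}p(x)\in A$. By (∗∗),
$$x=(e_1e_0)(e_0^{-1}e_2)\in E_1E_2.$$
Thus $E_1E_2$ is closed, and (S3) shows that $\Delta$ is virtually compact special. ∎

## References

[A13] I. Agol, The virtual Haken conjecture (with an appendix by I. Agol, D. Groves and J. Manning), Documenta Math., 18 (2013), 1045–1087.

[Ba63] G. Baumslag, On the residual finiteness of generalised free products of nilpotent groups, Trans. Amer. Math. Soc., 106 (1963), 193–209.

[BS22] J. Brude, R. Sasyk, Metric approximations of unrestricted wreath products when the acting group is amenable, Communications in Algebra, 50:3 (2022), 949–961.

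[GR62] M. Gerstenhaber, O. S. Rothaus, The solution of sets of equations in groups, Proc. Nat. Acad. Sci. USA, 48:9 (1962), 1531–1533.

[Gr57] K. W. Gruenberg, Residual properties of infinite soluble groups, Proc. London Math. Soc. (3), 7 (1957), 29–62.

[Ha59] P. Hall, Some constructions for locally finite groups, J. London Math. Soc., 34 (1959), 305–319.

[HW08] F. Haglund, D. T. Wise, Special cube complexes, Geom. Funct. Anal., 17:5 (2008), 1551–1620.

[Hu79] J. Huebschmann, Cohomology theory of aspherical groups and of small cancellation groups, J. Pure Appl. Algebra, 14 (1979), 137–143.

[KM23] A. A. Klyachko, M. A. Mikheenko, Yet another Freiheitssatz: Mating finite groups with locally indicable ones, Glasgow Mathematical Journal, 65:2 (2023), 337–344. arXiv:2204.01122

[KT17] A. A. Klyachko, A. Thom, New topological methods to solve equations over groups, Algebr. Geom. Topol., 17:1 (2017), 331–353. arXiv:1509.01376

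[Le62] F. Levin, Solutions of equations over groups, Bull. Amer. Math. Soc., 68:6 (1962), 603–604.

[Lea18] I. J. Leary, Uncountably many groups of type FP, Proc. London Math. Soc., 117:2 (2018), 246–276.

[LV23] I. J. Leary, V. Vankov, On the virtual and residual properties of a generalization of Bestvina–Brady groups, Math. Z., 303 (2023).

[NT22] M. Nitsche, A. Thom, Universal solvability of group equations, Journal of Group Theory, 25:1 (2022), 1–10. arXiv:1811.07737

[O26] OpenAI, Nonsingular systems of equations over arbitrary groups, preprint, October 2026.

[P08] V. G. Pestov, Hyperlinear and sofic groups: A brief guide, Bull. Symb. Log., 14:4 (2008), 449–480. arXiv:0804.3968

[W04] D. T. Wise, Cubulating small cancellation groups, Geom. Funct. Anal., 14:1 (2004), 150–214.
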